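\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\title{An elementary proof of the sharp uniform bound for the quaternionic Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\pa}{\partial}
\newcommand{\bpar}{\overline{\partial}}
\newcommand{\jpar}{\partial_J}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\detp}{\operatorname{det}_{+}}
\newcommand{\vol}{\operatorname{vol}_g}

\begin{document}
\maketitle

\textbf{Abstract:} We give a short, self-contained proof of Sroka's $C^0$ estimate for the quaternionic Monge-Amp\`ere equation on a closed hyperhermitian manifold, with the same Orlicz dependence on the right hand side. The proof solves no auxiliary equation and uses no pluripotential theory. Its main step is to count the polynomials of a given degree in a coordinate ball.

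\section{Introduction}

The quaternionic Monge-Amp\`ere equation on a closed manifold was introduced by Alesker and Verbitsky \cite{AV10} as the analytic form of a Calabi conjecture for HKT metrics. A uniform bound on the potential is the first step towards solving it, and the second order estimates of \cite{DS21, GV26} build on such a bound.

For general HKT metrics the bound was proved by Alesker and Shelukhin \cite{AS17}, and then more simply by Sroka \cite{Sr19}. In flat domains it holds for right hand sides in $L^q$ when $q>2$ and fails when $q=2$, cf. \cite{Sr18}. In \cite{Sr22} Sroka reached this range of exponents on closed manifolds and removed the HKT assumption. The purpose of this note is to give an elementary proof of his theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Sr22}}] \label{mt}
Let $(M,I,J,K,g)$ be a closed, connected hyperhermitian manifold of quaternionic dimension $n$ and let $p>2n$. If smooth real functions $\phi$ and $F$ satisfy
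\begin{equation} \label{qma}
(\Omega+\pa\jpar\phi)^n=e^F\Omega^n, \qquad \Omega+\pa\jpar\phi\geq 0, \qquad \sup_M\phi=0,
\end{equation}
then $-\inf_M\phi<C$, with $C$ depending only on $p$, $(M,I,J,K,g)$ and an upper bound for $\|e^{2F}\|_{L^1(\log L)^p}$, where
\[ \|e^G\|_{L^1(\log L)^p}=\int_M|G|^pe^G\,d\vol. \]
In particular, for every $q>2$, a bound on $\|e^F\|_{L^q}$ gives a uniform bound on $\phi$.
\end{theorem}

The proof in \cite{Sr22} compares the quaternionic and complex Monge-Amp\`ere operators and then applies the method of Guo and Phong \cite{GP22}. That method rests on two substantial theorems. One is the solvability of the complex Dirichlet problem, due to Caffarelli, Kohn, Nirenberg and Spruck \cite{CKNS85}. The other is Ko\l odziej's uniform exponential integrability of plurisubharmonic functions with zero boundary values and bounded mass \cite{K98}. They are combined through a barrier argument, a Trudinger type inequality and a De Giorgi iteration. The later complex Alexandrov-Bakelman-Pucci estimate of Liu \cite{L24} and the variant of \cite{GP22} by Mc Gowan \cite{M26} use the same two theorems. For the complex equation on a K\"ahler manifold there are short proofs of Ko\l odziej's estimate by Guedj and Lu \cite{GL21} and by Guo, Song and Sturm \cite{GSS26}. The first uses the theory of quasi-plurisubharmonic envelopes, and the second uses Yau's theorem and Tian's $\alpha$-invariant.

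We need none of these results. Our main tool, Proposition \ref{key}, bounds from below the complex Monge-Amp\`ere mass of a sublevel set of an arbitrary smooth function $u$ on a ball in $\cc^m$. To prove it we write the dimension of the space of polynomials of degree at most $k$, which is at least $k^m/m!$, as the integral of the Bergman function for the weight $e^{-ku}$. Outside the sublevel set this function stays bounded, as one sees by factoring polynomials along lines. Inside, the mean value inequality bounds it asymptotically by $(k/\pi)^m\det(u_{i\bar j})$ where the complex Hessian is positive, and by $o(k^m)$ elsewhere. The only result we quote, beyond calculus and linear algebra, is the structural identity $\pa\jpar=-\jpar\pa$.

Most of the ingredients have a history. The bound inside the sublevel set is Berman's local form \cite{Be04} of Demailly's holomorphic Morse inequalities \cite{D85}. The work closest to Section 3 is \cite{Be09}, where Berman combines this bound with the dimension of spaces of weighted polynomials to study equilibrium measures. Lemma \ref{remez} is a crude $L^2$ version of the Remez inequality of Brudnyi and Ganzburg \cite{BG73}. Working near a minimum point of $\phi$ and finishing with an $L^1$ bound is B\l ocki's idea \cite{B11}, also used in \cite{GP22}. Passing from the quaternionic to the complex determinant is Sroka's idea \cite{Sr22}. What we believe to be new is that the Morse and Remez inequalities together give Proposition \ref{key} directly, and so replace both the capacity estimates of \cite{K98} and the auxiliary equations of \cite{GP22}.

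Section 2 rewrites the equation in terms of hermitian forms and proves the standard $L^1$ bound. Section 3 contains the count of polynomials. Theorem \ref{mt} is deduced in Section 4.

\section{Preliminaries}

We use the conventions of \cite{Sr22}. The complex structures $I,J,K$ act on tangent vectors from the right, preserve $g$ and satisfy $IJK=-id$. On forms, $J\alpha=\alpha(\cdot J,\dots,\cdot J)$. Types and holomorphic coordinates refer to $I$. The $(2,0)$ form $\Omega$ and the operator $\jpar$ are
\[ \Omega=g(\cdot J,\cdot)-\ii g(\cdot K,\cdot), \qquad \jpar=J^{-1}\circ\bpar\circ J, \]
and $\pa\jpar=-\jpar\pa$, cf. \cite{V02}. We write $\Omega_\phi=\Omega+\pa\jpar\phi$.

The map $\sigma Z=\overline{Z}J$ is an antilinear automorphism of $T^{1,0}M$. Define sesquilinear forms on $T^{1,0}M$ by
\[ h(Z,W)=\Omega(Z,\sigma W), \qquad h_\phi(Z,W)=\Omega_\phi(Z,\sigma W), \qquad L_\phi(Z,W)=\sum\phi_{i\bar j}Z_i\overline{W_j}, \]
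and abbreviate $h(Z,Z)$ to $h(Z)$, and likewise for the others. Since $h(Z)=|Z+\overline Z|_g^2$, the form $h$ is a hermitian metric and $h(\sigma Z)=h(Z)$. The condition $\Omega_\phi\geq0$ means that $h_\phi\geq 0$.

We have $\pa\jpar\overline{z_j}=-\jpar\pa\overline{z_j}=0$, so $\pa\jpar\phi=\sum\phi_{i\bar j}\,dz_i\wedge J^{-1}d\overline{z_j}$. Evaluating on the pair $(Z,\sigma Z)$ gives
\begin{equation} \label{hphi}
h_\phi(Z)=h(Z)+L_\phi(Z)+L_\phi(\sigma Z).
\end{equation}
In any frame, the matrices of $h_\phi$ and $h$ are the skew matrices of $\Omega_\phi$ and $\Omega$ multiplied by the matrix of $\sigma$. The determinant of a skew matrix is the square of its Pfaffian, hence
\begin{equation} \label{pf}
\frac{\det h_\phi}{\det h}=\left(\frac{\Omega_\phi^n}{\Omega^n}\right)^2.
\end{equation}

The following linear estimate is well known, cf. \cite{AS13, GP22}. We include a direct proof.

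\begin{lemma} \label{lone}
If $\phi$ is smooth, $\sup_M\phi=0$ and $\tr_hh_\phi\geq0$, then $\int_M|\phi|\,d\vol\leq C$, with $C$ depending only on $(M,I,J,K,g)$.
\end{lemma}
\begin{proof}
As $\sigma$ takes orthonormal frames to orthonormal frames, (\ref{hphi}) gives $\tr_hL_\phi\geq-n$. Comparing principal symbols, $4\tr_hL_\phi=\Delta_g\phi+X\phi$ for a fixed vector field $X$. So $v=-\phi\geq0$ satisfies $\Delta_gv\leq4n-Xv$.

Fix $r_0\leq1$ smaller than the injectivity radius. Let $D_r$ be the geodesic ball of radius $r\leq r_0$ about a point $x$, and put $a(r)=r^{1-4n}\int_{\pa D_r}v$. Differentiating in polar coordinates and applying the divergence theorem, first to $\nabla v$ and then to $vX$, we get
\[ a'(r)\leq Ca(r)+r^{1-4n}\int_{D_r}\Delta_gv\leq C\Big(1+a(r)+\int_0^ra\Big). \]
Gr\"onwall's inequality for the last bracket yields $\int_{D_{r_0}}v\leq\int_0^{r_0}a\leq C(1+v(x))$.

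Cover $M$ by finitely many open sets $V_j$ of diameter less than $r_0$. Then $\int_{V_j}v\leq C(1+\inf_{V_j}v)$, and one of these infima is zero. If $V_i$ meets $V_j$, then $\inf_{V_j}v\leq\vol(V_i\cap V_j)^{-1}\int_{V_i}v$. Since $M$ is connected, the bound spreads to every $V_j$.
\end{proof}

\section{Comparison between volume and Monge-Amp\`ere mass}

In this section $B$ is the unit ball of $\cc^m$, integrals are taken with respect to the Lebesgue measure, and $|E|$ is the measure of $E$. For a hermitian form $L$ on $\cc^m$ we set $\detp L=\det L$ if $L$ is positive definite, and $\detp L=0$ otherwise. Diagonalizing $L$ shows that
\begin{equation} \label{gauss}
\int_{\cc^m}e^{-L(\zeta)}=\frac{\pi^m}{\detp L}\in(0,+\infty].
\end{equation}

\begin{lemma} \label{remez}
There is a constant $A>|B|$, depending only on $m$, with the following property. For every holomorphic polynomial $P$ of degree at most $k$, where $k\geq1$, every nonempty open set $E\subset B$ and every $x\in B$,
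\[ |P(x)|^2\leq\left(\frac{A}{|E|}\right)^{4k}\frac1{|E|}\int_E|P|^2. \]
\end{lemma}
\begin{proof}
We may assume $P(x)=1$. For a unit vector $\theta$, factor $P(x+r\theta)=\prod_{j=1}^k(1-b_jr)$, where some of the $b_j\in\cc$ may vanish. By the inequality of arithmetic and geometric means,
\[ \int_0^2|P(x+r\theta)|^{-\frac1{2k}}\,dr\leq\frac1k\sum_{j=1}^k\int_0^2\big|1-|b_j|r\big|^{-\frac12}\,dr\leq8. \]
Indeed, the $j$-th integrand is at most $\sqrt2$ if $|b_j|\leq\frac14$, and at most $2\big|r-|b_j|^{-1}\big|^{-1/2}$ otherwise. Polar coordinates centered at $x$ now give $\int_B|P|^{-1/(2k)}\leq A$ for a constant $A=A(m)>|B|$. By Jensen's inequality,
\[ \left(\frac1{|E|}\int_E|P|^2\right)^{-\frac1{4k}}\leq\frac1{|E|}\int_E|P|^{-\frac1{2k}}\leq\frac A{|E|}. \qedhere \]
\end{proof}

In the next statement $u$ is not assumed to be plurisubharmonic. This matters, because $\Omega_\phi\geq0$ gives no lower bound for the complex Hessian of $\phi$.

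\begin{proposition} \label{key}
Let $u$ be a smooth real function near $\overline B$ and put $U_s=\{z\in B \: | \: u(z)<s\}$. Suppose that $s<t$, that $U_s$ is nonempty and that $U_t$ is relatively compact in $B$. Then
\begin{equation} \label{keyineq}
t-s\leq4\log\left(\frac A{|U_s|}\right)\left(\frac{m!}{\pi^m}\int_{U_t}\detp L_u\right)^{\frac1m}.
\end{equation}
\end{proposition}
\begin{proof}
Multiplying $u$, $s$ and $t$ by a positive constant multiplies both sides by that constant. We may therefore assume $e^{t-s}=(A/|U_s|)^4$, and we have to show that $\int_{U_t}\detp L_u\geq\pi^m/m!$.

Give the space of holomorphic polynomials of degree at most $k$ the norm $\|P\|^2=\int_B|P|^2e^{-ku}$, and choose an orthonormal basis $(P_j)$. Its Bergman function is
\[ \rho_k(x)=\sum_j|P_j(x)|^2e^{-ku(x)}=\max_{\|P\|=1}|P(x)|^2e^{-ku(x)}, \]
where the second equality is the Cauchy-Schwarz inequality. Integrating the sum gives the dimension of the space:
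\begin{equation} \label{dim}
\int_B\rho_k=\binom{k+m}{m}\geq\frac{k^m}{m!}.
\end{equation}
We now bound $\rho_k$ from above. Let $\|P\|=1$.

\medskip
\noindent\emph{Outside $U_t$.} Since $\int_{U_s}|P|^2\leq e^{ks}$, Lemma \ref{remez} and our normalization give $|P|^2\leq e^{kt}/|U_s|$ on $B$. Thus
\begin{equation} \label{out}
\rho_k\leq\frac1{|U_s|}\quad\text{on }B\setminus U_t.
\end{equation}

\noindent\emph{Inside $U_t$.} Let $r>0$ be the distance from $U_t$ to $\pa B$. By Taylor's formula there is $R>0$ such that for all $x\in U_t$ and $|\zeta|<r$
\[ u(x+\zeta)\leq u(x)+2\operatorname{Re}T(\zeta)+L(\zeta)+R|\zeta|^3. \]
Here $L$ is the form $L_u$ at $x$, and $T$ is a holomorphic polynomial, depending on $x$, with $T(0)=0$. The function $H(\zeta)=P(x+\zeta)e^{-kT(\zeta)}$ is holomorphic, so the mean of $|H|^2$ over each circle $\theta\mapsto e^{\ii\theta}\zeta$ is at least $|H(0)|^2=|P(x)|^2$. Both $L(\zeta)$ and $|\zeta|$ are constant on these circles. Therefore
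\[ 1\geq e^{-ku(x)}\int_{|\zeta|<r}|H(\zeta)|^2e^{-kL(\zeta)-kR|\zeta|^3}\geq|P(x)|^2e^{-ku(x)}\int_{|\zeta|<r}e^{-kL(\zeta)-kR|\zeta|^3}. \]
After rescaling $\zeta$ by $\sqrt k$ this says that, for $x\in U_t$,
\begin{equation} \label{in}
\rho_k(x)\leq\frac{k^m}{\Phi_k(x)},\qquad\text{where}\quad\Phi_k(x)=\int_{|\zeta|<r\sqrt k}e^{-L(\zeta)-R|\zeta|^3/\sqrt k}.
\end{equation}

Together, (\ref{dim}), (\ref{out}) and (\ref{in}) give
\[ \frac1{m!}\leq\frac{|B|}{k^m|U_s|}+\int_{U_t}\frac1{\Phi_k}. \]
By monotone convergence and (\ref{gauss}), the functions $1/\Phi_k$ decrease to $\pi^{-m}\detp L_u$. Since $1/\Phi_1$ is bounded on $U_t$, we may let $k\to\infty$ under the integral, which proves the claim.
\end{proof}

\section{The $C^0$ estimate for quaternionic PDEs}

The argument uses only two consequences of the equation, so we take them as hypotheses.

\begin{proposition} \label{general}
Let $M$ and $p$ be as in Theorem \ref{mt}. Let $\phi$ and $G$ be smooth real functions with $\sup_M\phi=0$ such that
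\begin{equation} \label{hyp}
\tr_hh_\phi\geq0\ \text{ on }M,\qquad\det h_\phi\leq e^G\det h\ \text{ wherever }h_\phi>0.
\end{equation}
Then $-\inf_M\phi<C$, with $C$ depending only on $p$, $(M,I,J,K,g)$ and an upper bound for $\|e^G\|_{L^1(\log L)^p}$.
\end{proposition}
\begin{proof}
Put $m=2n$. All constants $C$ below depend only on the listed data. By translating and dilating finitely many charts we find $\epsilon\in(0,1)$, depending only on the geometry, such that every point of $M$ is the origin of a holomorphic chart containing $\overline B$, with $\epsilon|Z|^2\leq h(Z)\leq\epsilon^{-1}|Z|^2$ on $\overline B$. In particular $\vol$ and the Lebesgue measure are uniformly comparable on $B$. Take such a chart at a minimum point of $\phi$ and set
\[ u=\frac2\epsilon\big(\phi-\inf_M\phi\big)+|z|^2. \]
Then $u(0)=0$ and $u\geq|z|^2$, so for $0<t<1$ the sublevel set $U_t$ is nonempty and relatively compact in $B$. Our aim is an upper bound for the positive quantity
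\[ \ell(t)=\log\frac A{|U_t|}. \]

From (\ref{hphi}) and $h(\sigma Z)=h(Z)$ we get
\[ h_\phi(Z)=\big(\tfrac12h+L_\phi\big)(Z)+\big(\tfrac12h+L_\phi\big)(\sigma Z)\geq\tfrac\epsilon2\big(L_u(Z)+L_u(\sigma Z)\big). \]
Hence $h_\phi\geq\frac\epsilon2L_u>0$ wherever $L_u>0$, and (\ref{hyp}) gives $\detp L_u\leq Ce^G$ on all of $B$. Splitting $U_t$ according to whether $G\leq\ell(t)/2$ or not, and using $|U_t|=Ae^{-\ell(t)}$, we find
\[ \int_{U_t}e^G\leq Ae^{-\ell(t)/2}+\left(\frac2{\ell(t)}\right)^p\int_B|G|^pe^G\leq C\ell(t)^{-p}. \]
Write $p/m=1+\delta$, so that $\delta>0$. Proposition \ref{key} with $s=t/2$ now gives
\begin{equation} \label{rec}
t\,\ell(t)^{1+\delta}\leq C\ell(t/2),\qquad0<t<1.
\end{equation}

Let $Q=\sup_{0<t<1}t^{1/\delta}\ell(t)$. Since $u$ is Lipschitz, $U_t$ contains a ball of radius $ct$ for some $c=c(u)>0$, so $Q$ is finite. Multiplying (\ref{rec}) by $t^{1/\delta}$ and taking the supremum over $t$ yields $Q^{1+\delta}\leq2^{1/\delta}CQ$. Thus $Q\leq C$, and in particular $\vol(U_{1/2})\geq1/C$.

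Finally, $\phi\leq\inf_M\phi+1$ on $U_{1/2}$, so by Lemma \ref{lone}
\[ -\inf_M\phi\leq1+\frac1{\vol(U_{1/2})}\int_M|\phi|\,d\vol<C. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
By (\ref{qma}) and (\ref{pf}) we have $h_\phi\geq0$ and $\det h_\phi=e^{2F}\det h$. So Proposition \ref{general} applies with $G=2F$. For the last assertion take $p=2n+1$ and note that $|2F|^pe^{2F}\leq C(p,q)(1+e^{qF})$ when $q>2$.
\end{proof}

\begin{remark}
Proposition \ref{general} also covers the other equations treated in \cite[Section 4]{Sr22}. The eigenvalues of $h_\phi$ with respect to $h$ come in equal pairs; let $\lambda=(\lambda_1,\dots,\lambda_n)$ list one from each pair. Those equations read $f(\lambda)=e^F$, with $\lambda$ in a cone contained in $\{\sum\lambda_i>0\}$. The function $f$ is homogeneous of degree one, and its partial derivatives satisfy $f_i>0$ and $\prod f_i\geq\gamma$ for a constant $\gamma>0$. Where $h_\phi>0$, Euler's identity and the inequality of means give
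\[ e^F=\sum\lambda_if_i\geq n\Big(\gamma\prod\lambda_i\Big)^{1/n}. \]
Hence (\ref{hyp}) holds with $G=2nF-2\log(n^n\gamma)$, and $\phi$ is bounded in terms of $p$, $\gamma$, the geometry and $\|e^{2nF}\|_{L^1(\log L)^p}$.
\end{remark}

\end{document}
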